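\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dist}{dist}

\title[Singular solutions with general potentials]{Singular solutions to Yamabe-type systems with general potentials: a sharp threshold and strings of bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions with prescribed isolated singularities of critical coupled systems on a closed manifold. In dimensions $n\ge6$ we find the sign condition on the potential that decides whether a regular solution can be perturbed into a singular one. Neither decay of the potential nor vanishing of the Weyl tensor is required. For $n\ge7$ and potentials with the wrong sign, we show that singular solutions exist nevertheless. Their singular points are joined in pairs by strings of bubbles, which concentrate along geodesics of a conformally invariant metric.
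\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\ge3$, and let $A$ be a smooth map from $M$ to the symmetric $d\times d$ matrices. This paper concerns solutions $U=(u_1,\dots,u_d)$ of
\begin{equation}\label{S}\tag{$\mathcal S$}
\Delta_gU-A(x)U+\frac{n(n-2)}4|U|^{\frac4{n-2}}U=0
\end{equation}
that have positive components and are singular on a prescribed finite set $S$. We write
\[
A_n=A-\frac{n-2}{4(n-1)}R_g\,\mathrm I_d,\qquad a(x)=\text{the lowest eigenvalue of }A_n(x).
\]
The role of $A_n$ for regular solutions was found by Druet, Hebey and V\'etois \cite{DH,DHV}, after the scalar work \cite{Druet}.

For $d=1$ and $A_n=0$ this is the singular Yamabe problem. Schoen \cite{Schoen} solved it on the sphere, and Mazzeo and Pacard \cite{MP} gave a construction based on Fowler solutions. Other manifolds were treated by Byde \cite{Byde} and Silva Santos \cite{Santos}, with flatness assumptions at the singular points. Recently Chen and Ma \cite{CM} solved the problem in every positive conformal class when $|S|\ge2$, and the case $|S|=1$ was announced in \cite{HJWXZ}. Li and Zhang \cite{LZ} treat infinite singular sets in the sphere.

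For systems, Caju, do \'O and Silva Santos classified the singular models in \cite{COS}. In \cite{COS2} they perturbed a nondegenerate constant solution into one with a Fowler-type singularity at a point $p$. They assumed that $A_n=O(|x|^{(n-3)/2})$ near $p$ and, for $n\ge6$, that the Weyl tensor vanishes at $p$ to order $[\frac{n-6}2]$. In all these constructions the potential agrees with the geometric one at the singular points. We ask what happens when it does not.

\begin{definition}
A smooth solution $U_0$ of \eqref{S} on $M$ is an \emph{admissible background} in either of two cases: $U_0$ is positive and the linearization of \eqref{S} at $U_0$ is invertible; or $U_0=0$, the operator $-\Delta_g+A$ is coercive, and $A_{ij}\le0$ for $i\ne j$.

We call $A$ \emph{fully coupled} at $x$ if $A(x)$ is irreducible and has nonpositive off-diagonal entries. This is no condition when $d=1$.
\end{definition}

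For a unit vector $\Lambda\in\R^d$ put
\[
Q_p(\Lambda)=\begin{cases}\langle A_n(p)\Lambda,\Lambda\rangle-12\,U_0(p)\cdot\Lambda,& n=6,\\ \langle A_n(p)\Lambda,\Lambda\rangle,& n\ge7.\end{cases}
\]
In order to include the earlier result we also use \emph{flat} points, defined in Section~\ref{op}. Every point is flat if $n\le5$, and the hypotheses of \cite{COS2} make $p$ flat. Set $\beta=\frac{n-2}2$.

\begin{theorem}\label{A}
Let $U_0$ be an admissible background and $S$ a finite set. Suppose that each $p\in S$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $p$ is flat and $U_0$ is positive;
\item[(b)] $n\ge6$, $A$ is fully coupled at $p$, and $\min Q_p<0$.
\end{enumerate}
Then there are positive solutions $U_\lambda$, $0<\lambda<\lambda_0$, of \eqref{S} on $M\setminus S$, asymptotic to a Fowler-type solution at each point of $S$. They satisfy $|U_\lambda|\le C\dist(\cdot,S)^{-\beta}$, and $U_\lambda\to U_0$ on compact subsets of $M\setminus S$ as $\lambda\to0$. In case (b), the direction of the Fowler-type solution at $p$ tends to the minimizer of $Q_p$.
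\end{theorem}

The sign in (b) is sharp, for every metric.

\begin{theorem}\label{B}
Let $n\ge6$. Let $U_0$ be a smooth nonnegative solution near $p$, and suppose that $Q_p(\Lambda)>0$ for all unit vectors $\Lambda$ with nonnegative entries. Let $U_k$ be nonnegative solutions in a fixed punctured neighborhood of $p$, with $|U_k|\le C\dist(\cdot,p)^{-\beta}$ and $U_k\to U_0$ locally uniformly away from $p$. Then the singularity of $U_k$ is removable for all large $k$.
\end{theorem}

Thus for $n\ge7$ no family as in Theorem~\ref{A} is singular at a point where $a>0$. Our main result is that such points can be singular all the same, through a nonlocal mechanism. On the set $\{a>0\}$ consider the metric
\[
\hat g=a\,g,
\]
which does not change when \eqref{S} is transformed conformally.

\begin{theorem}\label{C}
Let $n\ge7$ and let $U_0$ be an admissible background. Let $\gamma_1,\dots,\gamma_k$ be disjoint embedded arcs along which $a>0$ and $A$ is fully coupled. Suppose that each arc is a geodesic of $\hat g$ whose endpoints are not conjugate. Let $S$ consist of the $2k$ endpoints and of finitely many points off the arcs that satisfy (a) or (b).

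Then there is a sequence of positive solutions of \eqref{S} on $M\setminus S$, asymptotic to a Fowler-type solution at each point of $S$. The sequence blows up at every point of the arcs, and converges to $U_0$ away from the arcs and from $S$.
\end{theorem}

Taking $U_0=0$ removes every assumption about regular solutions.

\begin{corollary}
Let $n\ge7$, let $-\Delta_g+A$ be coercive, and let $A$ be fully coupled everywhere. Every finite subset of $\{a<0\}$ is the singular set of a positive solution. If $a>0$ on $M$, so is every pair $\{p,p'\}$ with $p'\neq p$ outside the $\hat g$-cut locus of $p$. Unless $a\equiv0$, the system has a positive solution with one or two isolated singularities.
\end{corollary}

For example, take the round sphere, $n\ge7$, $d=1$ and a constant $A>n(n-2)/4$. The constant solution cannot be perturbed as in \cite{COS2}. Yet any two distinct points that are not antipodal form the singular set of a solution.

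Some cases remain open. We do not treat non-flat points with $\min Q_p=0$, strings in dimension six, or points of $\{a>0\}$ that cannot be paired as in Theorem~\ref{C}.

We use a gluing method. As in \cite{Schoen,ADGW}, each singularity is built as a tower of bubbles, balanced through Pohozaev identities. Errors are measured relative to the approximate solution, in the spirit of the potential estimates of \cite{LZ}. Necklaces of bubbles on a circle were constructed by Chen, Wei and Yan \cite{CWY} using symmetry, and chains of bumps under tension appear for subcritical equations in \cite{Mal,AMPW}. Our strings have no symmetry, and the singular ends hold their tension. The main point is to solve for the \emph{flux} across each gap between bubbles rather than for the force on each bubble. Small relative errors then do not accumulate along a long chain.

Section~\ref{pre} collects facts on Fowler-type solutions and describes the approximate solutions. Section~\ref{lin} inverts the linearized operator. In Section~\ref{non} we solve the system up to finitely many obstructions and compute them. Section~\ref{glue} removes the obstructions and proves Theorems~\ref{A} and~\ref{C}. Section~\ref{high} proves Theorem~\ref{B}.

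\section{Preliminaries}\label{pre}

Put $q=\frac{n+2}{n-2}$, $\kappa=\frac{n(n-2)}4$, $\omega=|\Sp^{n-1}|$ and
\[
f(U)=\kappa|U|^{q-1}U=\nabla F(U),\quad F(0)=0,\qquad B(y)=\Big(\frac2{1+|y|^2}\Big)^\beta,\qquad D=x\cdot\nabla+\beta .
\]
Then $-\Delta B=\kappa B^q$. For $n\ge5$ let $I_n=\int_{\R^n}B^2$. Note that $I_6=8\omega/3$ and $\int B\,DB=-I_n$. We write $B_r$ and $S_r$ for balls and spheres centered at the origin.

\subsection{Fowler-type solutions}
A Fowler-type solution is $|x|^{-\beta}v(-\log|x|)\Lambda$, where $\Lambda$ is a unit vector with nonnegative entries and $v$ is a positive periodic or constant solution of $v''-\beta^2v+\kappa v^q=0$. One has $v<1$.

\begin{theorem}[{\cite[Theorem 1.2]{COS}, \cite{DHV}}]\label{class}
A nonnegative solution of $-\Delta U=f(U)$ in $\R^n\setminus\{0\}$ is zero, a bubble $\lambda^{-\beta}B(\frac{x-\xi}\lambda)\Lambda$, or a Fowler-type solution.
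\end{theorem}

We also use the standard nondegeneracy of the bubble. The solutions of $-\Delta\phi=f'(B\Lambda)\phi$ with $|\phi|\le CB$ are spanned by $(DB)\Lambda$, the $(\partial_iB)\Lambda$, and the $B\Lambda'$ with $\Lambda'\perp\Lambda$. We call this space the \emph{kernel} of the bubble.

The next lemma follows the arguments of \cite{KMPS,COS}.

\begin{lemma}\label{asy}
A nonnegative solution of \eqref{S} in a punctured ball with $c\le|x|^\beta|U|\le C$ is asymptotic to a Fowler-type solution.
\end{lemma}

\begin{proof}
In normal coordinates, with $t=-\log|x|$, the function $v=|x|^\beta U$ satisfies
\[
v_{tt}+\Delta_{\Sp^{n-1}}v-\beta^2v+f(v)=O(e^{-2t}).
\]
By Theorem~\ref{class}, all limits of translates of $v$ are of Fowler type. Let $\bar v$ be the spherical mean and $N(t)=\sup_{t'\ge t}|v-\bar v|$.

We claim that $N(t+L)\le\frac12N(t)+Ce^{-2t}$ for some $L$ and all large $t$. Otherwise, translates of $(v-\bar v)/N(t_k)$ converge to a bounded nonzero solution on $\R\times\Sp^{n-1}$ of the linearization at a Fowler-type solution, with zero spherical means. Its component along $\Lambda$ vanishes by \cite[Lemma 2.21]{MPU}. Its other components vanish by the maximum principle on each spherical harmonic, since $\beta^2+n-1>\kappa$. This proves the claim.

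Hence $\bar v''-\beta^2\bar v+f(\bar v)$ decays exponentially. So $\bar v\wedge\bar v'$ converges exponentially, and its limit is zero. It follows that $\bar v/|\bar v|$ converges and that $|\bar v|$ solves Fowler's equation up to an exponentially small error. In action-angle variables, $|\bar v|$ converges to a Fowler orbit with an asymptotic phase. If the limiting energy is that of the constant solution, the convergence is immediate.
\end{proof}

\subsection{The operator}\label{op}
If $U$ solves \eqref{S}, then $U/\psi$ solves it for the metric $\psi^{4/(n-2)}g$, with $A_n$ replaced by $\psi^{-4/(n-2)}A_n$. For $\xi\in M$ we use conformal normal coordinates $x\in T_\xi M$ of high order \cite[Theorem 5.1]{LP}, depending smoothly on $\xi$, with factor $\psi_\xi=1+O(r^2)$, $r=|x|$. In this \emph{chart at $\xi$} we keep the names $U,g,A$ for the transformed objects. Then
\[
\det g=1+O(r^{n+2}),\qquad g^{ij}=\delta_{ij}+w^{ij}+O(r^3),\qquad A=A_n+O(r^2).
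\]
Here $w$ is the quadratic term given by the Weyl tensor. It is trace free and divergence free, and $wx=0$. The point $\xi$ is \emph{flat} if in this chart
\[
|g-\delta|+r|\partial g|+r^2|A|=o(r^\beta).
\]
Under the Weyl hypothesis of \cite{COS2} one has $g-\delta=O(r^{[n/2]})$, see \cite{Santos}, so the hypotheses of \cite{COS2} imply flatness.

Suppose that $-\Delta_gU+AU=f(U)+\cZ$ in a chart, and put $E=(\Delta_g-\Delta)U-AU$. Fix a unit vector $\Lambda_*$, let $\Pi$ be the projection onto $\Lambda_*^\perp$, and write $[Y,Y']=(\Lambda_*\cdot Y)\Pi Y'-(\Lambda_*\cdot Y')\Pi Y$. We use three fluxes:
\begin{align*}
\cP(r)&=\int_{S_r}\Big(r|U_r|^2-\frac r2|\nabla U|^2+\beta U\cdot U_r+rF(U)\Big),\\
\cT(r)&=\int_{S_r}\Big(U_r\cdot\nabla U-\big(\tfrac12|\nabla U|^2-F(U)\big)\frac xr\Big),\qquad
\cJ(r)=\int_{S_r}[U,U_r]\,d\sigma_g .
\end{align*}
The divergence theorem gives
\begin{equation}\label{poh}
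\cP\Big|_r^{r'}=-\!\!\int_{B_{r'}\setminus B_r}\!\!(E+\cZ)\cdot DU,\quad
\cT\Big|_r^{r'}=-\!\!\int_{B_{r'}\setminus B_r}\!\!(E+\cZ)\cdot\nabla U,\quad
\cJ(r)=\int_{B_r}[U,AU-\cZ]\,dv_g,
\end{equation}
the last for $U$ smooth. A Fowler-type solution has $\cP<0$, and a bubble has $\cP=0$. If $U=Y|x|^{2-n}+H$ with $H$ harmonic, the metric is flat and $F$ is omitted, then
\begin{equation}\label{model}
\cP=-2\beta^2\omega\,Y\cdot H(0),\qquad \cT=-2\beta\omega\,Y\cdot\nabla H(0),\qquad \cJ=-2\beta\omega\,[H(0),Y].
\end{equation}

At a point $p$ as in Theorem~\ref{A}, let $(\mathsf A,\mathsf v)$ be $(0,U_0(p))$ in case (a). In case (b), let it be $(A_n(p),6U_0(p))$ if $n=6$ and $(A_n(p),0)$ if $n\ge7$. Put $Q(\Lambda)=\langle\mathsf A\Lambda,\Lambda\rangle-2\mathsf v\cdot\Lambda$, so that $\min Q<0$ in all cases.

Taking absolute values of the entries does not increase $Q$, so there is a minimizer $\Lambda_*\ge0$. It satisfies $(\mathsf A-\mu_*)\Lambda_*=\mathsf v$ for some $\mu_*$, and its entries are positive because $\mathsf v>0$ or $\mathsf A$ is irreducible. The identity
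\[
\langle(\mathsf A-\mu_*)z,z\rangle=\sum_i\frac{\mathsf v_iz_i^2}{\Lambda_{*i}}+\sum_{i<j}|\mathsf A_{ij}|\Lambda_{*i}\Lambda_{*j}\Big(\frac{z_i}{\Lambda_{*i}}-\frac{z_j}{\Lambda_{*j}}\Big)^2
\]
shows that the minimizer is unique and that $\mathsf A-\mu_*$ is positive definite on $\Lambda_*^\perp$.

\subsection{Approximate solutions and function spaces}\label{conf}
We fix small constants $\eta_0$ and $s_0$, then a much smaller $\eta$, and put $\delta=\eta^2$. The approximate solution consists of towers placed at \emph{nodes}.

\smallskip\noindent\emph{Towers.}
A tower of height $m$ has a scale $\lambda$, an exponent $\theta$, a direction $\Lambda_*$ and a constant $s>0$. Put $\tau=\lambda^\theta$. In the chart at the node, its bubbles are $\lambda_\alpha^{-\beta}B(x/\lambda_\alpha-b_\alpha)\Lambda_\alpha$ for $1\le\alpha\le m$, where
\[
\Big(\frac{\lambda_{\alpha+1}}{\lambda_\alpha}\Big)^\beta=\tau s_\alpha,\qquad \Lambda_\alpha=\frac{\Lambda_*+y_\alpha}{|\Lambda_*+y_\alpha|},\qquad y_\alpha\perp\Lambda_* .
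\]
The parameters range over $s_1\in[0.9s,1.1s]$, $s_\alpha\in[s/2,2s]$ for $\alpha\ge2$, and $|b_\alpha|,|y_\alpha|\le\delta$, with $b_m=0$. The necks have radii $r_\alpha=\sqrt{\lambda_\alpha\lambda_{\alpha+1}}$, and $r_m=0$. An outer radius $r_0$ is given below, and $\cA_\alpha=\{r_\alpha\le|x|\le r_{\alpha-1}\}$.

\smallskip\noindent\emph{Isolated nodes.}
A point $p$ satisfying (a) or (b) carries a tower of height $m$ with $\lambda_1=\lambda$, $r_0=\sqrt\lambda$ and $\Lambda_*$ the minimizer of $Q$. We take $\theta=\beta$ in case (a) and $\theta=2$ in case (b). The constant $s$ is chosen in Section~\ref{glue}.

\smallskip\noindent\emph{Strings.}
After a conformal change, $a\equiv1$ near each arc, so that $g=\hat g$ there. Let $\Lambda_*(x)$ be the positive unit eigenvector of $A_n(x)$. Write the arc as $\exp_p(tV_*)$, $0\le t\le1$, and let $N$ be large. The parameters are a vector $V$ with $|V-V_*|\le\eta_0$, slopes $z_l\perp\hat V=V/|V|$ with $|z_l|\le\eta$, gaps $\mu_l$ for $0\le l<N$, and weights $e_i$ for $0\le i\le N$. We require
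\begin{equation}\label{box}
\begin{gathered}
\mu_0,\mu_{N-1}\in[0.68,1.125],\qquad \mu_l\in[0.85,1.125]\ \text{ otherwise},\\
e_0,e_N\in[0.33,0.62],\qquad e_1,e_{N-1}\in[0.69,1.23],\qquad e_i\in[0.77,1.23]\ \text{ otherwise}.
\end{gathered}
\end{equation}
Define $\ell$ and $\lambda$ by
\begin{equation}\label{lam}
\ell=\frac{|V|}{\sum\mu_l},\qquad k_0\lambda^{n-4}=\tfrac12I_n\ell^{\,n-2},\qquad k_0:=2\beta^24^\beta\omega .
\end{equation}
Then $\lambda/\ell\to0$, $N\lambda^\beta\to0$ and $\lambda^\beta\ell^{2-n}\asymp\lambda^{2-\beta}\to\infty$ as $N\to\infty$.

The nodes $x_0=p,x_1,\dots,x_N$ are the vertices of the geodesic polygon whose sides, transported back to $p$ along the polygon, are $\ell\mu_l(\hat V+z_l)$. By continuous dependence for the equations of a parallel frame, the polygon is $O(\eta)$-close to $\exp_p(tV)$ in position and direction. In particular it is embedded, and
\begin{equation}\label{end}
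x_N=\exp_pV+O(\eta).
\end{equation}
The node $x_i$ carries a tower with $\theta=2$, $\lambda_1=\lambda\sqrt{e_i}$, $r_0=\ell/4$ and $\Lambda_*=\Lambda_*(x_i)$. Its height is $1$ if $0<i<N$. At $x_0$ and $x_N$ the height is $m$, and $s_1=s=s_0$ is fixed. When strings are present, the isolated nodes are given $\lambda=1/N$.

We identify the spaces $\hat V^\perp$, and likewise $\Lambda_*(x)^\perp$, with fixed ones by rotations. The parameters then range over a compact convex set.

\smallskip
Index all bubbles by $\nu$. Let $\mathsf B_\nu$ be the scalar bubble in its chart, multiplied by $\psi_\xi$ and by a fixed cutoff. Put
\[
W=U_0+\sum_\nu\mathsf B_\nu\Lambda_\nu,\qquad \sigma=1+\sum_\nu\mathsf B_\nu,\qquad \|\phi\|=\sup_M\frac{|\phi|}\sigma .
\]
Below, $o(1)$ refers to $\lambda\to0$ and is uniform in $m$ and in all parameters. Constants in $O(\cdot)$ are also independent of $\eta$.

On $\cA_\alpha$ the weight $\sigma$ is comparable to the $\alpha$-th bubble. The \emph{$R$-core} of $\nu$ is the annulus $\lambda_\nu/R\le|x|\le R\lambda_\nu$. There $W=\mathsf B_\nu\Lambda_\nu+o(\sigma)$ for each fixed $R$. If $t$ is the distance to a polygon, then near it
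\begin{equation}\label{sig}
\sigma\le C\big(1+\max_\nu\mathsf B_\nu+\vartheta\big),\qquad \vartheta=\lambda^\beta\ell^{-1}(\ell+t)^{3-n}.
\end{equation}
The first inequality holds on all of $M$ if $\vartheta$ is summed over the strings. Finally, $\Gamma$ denotes the union of the nodes and the polygons.

\section{Linear Analysis}\label{lin}

Let $\cG=(-\Delta_g+1)^{-1}$. Its kernel is positive and bounded by $C\dist^{2-n}$.

\begin{lemma}\label{pot}
If $|h|\le\sigma^q$, then $\|\cG h\|\le C$. Suppose in addition that, along a sequence with $\lambda\to0$ and for each $R$, the ratio $h/\sigma^q$ tends to zero uniformly on all $R$-cores and on $\{\dist(\cdot,\Gamma)\ge1/R\}$. Then $\|\cG h\|\to0$.
\end{lemma}

\begin{proof}
By \eqref{sig}, $\sigma^q\le C(1+\sum\mathsf B_\nu^q+\vartheta^q)$. We have $\cG(\mathsf B_\nu^q)\le C(\mathsf B_\nu+\lambda_\nu^\beta)$ and $\sum\lambda_\nu^\beta\le1$. If $\mathsf B_\nu^q$ is restricted to the complement of its $R$-core, the constant $C$ can be replaced by one that tends to zero as $R\to\infty$. Indeed, stereographic projection turns this into the potential of two small caps. Similarly, the potential of the $1/R$-neighborhood of $\Gamma$ is uniformly small.

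It remains to treat $\vartheta^q$. With $k=(n-3)q+1>n$,
\[
\vartheta^q\le C(\lambda^\beta\ell^{2-n})^q\sum_i\big(1+\dist(\cdot,x_i)/\ell\big)^{-k}.
\]
Therefore $\cG(\vartheta^q)\le C(\lambda/\ell)^2\sum_i\lambda^\beta(\ell+\dist(\cdot,x_i))^{2-n}=o(\sigma)$. Both assertions follow.
\end{proof}

Fix a smooth radial function $\chi_0\ge0$, not identically zero, supported in $\frac12\le|y|\le1$. Consider the finite sums $\cZ=\sum_\nu Z_\nu$, where in the chart $Z_\nu$ is $\lambda_\nu^{-2}\chi_0(x/\lambda_\nu)$ times an element of the kernel of the bubble $\nu$. They form a finite-dimensional space $\mathfrak Z$, with norm $|\cZ|_*=\max_\nu\lambda_\nu^{\beta+2}\sup|Z_\nu|$.

\begin{proposition}\label{inv}
For small $\lambda$ and every continuous $h$ there is a unique pair $(\phi,\cZ)$, with $\cZ\in\mathfrak Z$ and $\phi$ orthogonal to $\mathfrak Z$ in $L^2$, such that
\[
\phi-\cG\big((f'(W)+\mathrm I_d-A)\phi+\cZ\big)=h .
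\]
Moreover $\|\phi\|+|\cZ|_*\le C\|h\|$, with $C$ independent of $m$, $\lambda$ and the parameters.
\end{proposition}

\begin{proof}
The problem is Fredholm of index zero, so it suffices to prove the estimate. Suppose that $\|\phi\|+|\cZ|_*=1$ and $\|h\|\to0$ along a sequence with $\lambda\to0$.

Rescale around any sequence of bubbles. Then $\phi$ subconverges, locally uniformly in $\R^n\setminus\{0\}$, to a function $\phi_\infty$ with $|\phi_\infty|\le CB$. It solves the linearized equation at a bubble with right side $\chi_0K$, where $K$ is in the kernel. Being bounded, it does so across the origin. Testing with $K$ gives $K=0$, and then orthogonality gives $\phi_\infty=0$. Hence $|\cZ|_*\to0$, and $\phi/\sigma\to0$ uniformly on the $R$-cores.

Away from $\Gamma$, a subsequence of $\phi$ converges to a bounded solution of the linearization at $U_0$. It is defined outside finitely many points and Lipschitz arcs, a set of zero capacity. So it extends to $M$ and vanishes.

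Lemma~\ref{pot} now gives $\|\phi\|\to0$, a contradiction.
\end{proof}

\section{Nonlinear Analysis}\label{non}

\subsection{Fixed point argument}
Let $\varrho$ be the distance to the set of nodes.

\begin{proposition}\label{LS}
For small $\lambda$ there are $\phi\perp\mathfrak Z$ and $\cZ\in\mathfrak Z$, continuous in the parameters, such that $U=W+\phi$ satisfies
\[
-\Delta_gU+AU=f(U)+\cZ,\qquad |\phi|+\varrho|\nabla\phi|+\varrho^2|\nabla^2\phi|=o(\sigma),\qquad |\cZ|_*=o(1).
\]
\end{proposition}

\begin{proof}
By conformal covariance,
\[
(-\Delta_g+A)W=f(U_0)+\sum f(\mathsf B_\nu\Lambda_\nu)+O\Big(\sum(\mathsf B_\nu+\lambda_\nu^\beta)\Big).
\]
So the error $f(W)-(-\Delta_g+A)W$ satisfies the hypotheses of Lemma~\ref{pot}, up to a constant factor, and its image under $\cG$ has norm $o(1)$.

Since $f'$ is continuous and homogeneous of degree $q-1$, the map $\phi\mapsto\cG(f(W+\phi)-f(W)-f'(W)\phi)$ has a small Lipschitz constant on a small ball. Proposition~\ref{inv} and the contraction principle give $\phi$ and $\cZ$, with norms $o(1)$.

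On the ball of radius $\varrho/2$ about any point, $\sigma$ is comparable to a constant and $\varrho^2\sigma^{q-1}\le C$. Scaled Schauder estimates and interpolation give the bounds on derivatives.
\end{proof}

\subsection{Analysis in a tower}
In the chart at a node define
\[
X_\alpha=\frac1\tau\int_{B_{r_0}\setminus B_{r_\alpha}}\!\!\cZ\cdot DU,\qquad
T_\alpha=\frac{\lambda_\alpha}\tau\int_{\cA_\alpha}\cZ\cdot\nabla U,\qquad
J_\alpha=\frac1\tau\int_{B_{r_\alpha}}[U,\cZ]\,dv_g .
\]
Thus $X_0=J_m=0$. On the support of $Z_\alpha$, the $n+d$ functions $DU$, $\lambda_\alpha\partial_iU$ and $(\Lambda_*\cdot U)\Lambda'-(\Lambda'\cdot U)\Lambda_*$, with $\Lambda'\perp\Lambda_*$, are close after rescaling to a basis of the kernel. Consequently
\begin{equation}\label{kill}
X_\alpha=X_{\alpha-1},\quad T_\alpha=0,\quad J_\alpha=J_{\alpha-1}\quad\Longrightarrow\quad Z_\alpha=0 .
\end{equation}

Let $H$ be the field that the rest of $W$ creates at the node. So $H=U_0(p)$ at an isolated node. At a node $x_i$ of a string, $H=\sum_{j\ne i}(2\lambda\sqrt{e_j})^\beta\dist(x_i,x_j)^{2-n}\Lambda^{(j)}$, where $\Lambda^{(j)}$ is the direction of the first bubble at $x_j$. Put $\mathsf M=0$ in case (a), and $\mathsf M=I_nA_n$ at the node otherwise. Put $c_\alpha=(1+|b_\alpha|^2)^{-\beta}\Lambda_\alpha\cdot\Lambda_{\alpha+1}$.

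\begin{lemma}\label{tower}
We have
\begin{align}
X_1&=-k_0s_1c_1-\tau^{-1}\big(\lambda_1^2\langle\mathsf M\Lambda_1,\Lambda_1\rangle-2\beta^2\omega(2\lambda_1)^\beta H\cdot\Lambda_1\big)+o(1),\label{X1}\\
J_0&=\tau^{-1}\big[\Lambda_1,\ \lambda_1^2\mathsf M\Lambda_1-2\beta\omega(2\lambda_1)^\beta H\big]+o(1),\label{J0}
\end{align}
where the first term in \eqref{X1} is absent if the height is one. For $1\le\alpha<m$,
\begin{align}
X_\alpha-X_1&=-k_0(s_\alpha c_\alpha-s_1c_1)+o(1),\label{Xa}\\
T_\alpha&=-2k_0s_\alpha c_\alpha(1+|b_\alpha|^2)^{-1}b_\alpha+o(1),\label{Ta}\\
J_\alpha&=k_\alpha(y_{\alpha+1}-y_\alpha)+o(1).\label{Ja}
\end{align}
Here $k_\alpha=2\beta\omega4^\beta s_\alpha(1+|b_\alpha|^2)^{-\beta}(\Lambda_*\cdot\Lambda_\alpha)(\Lambda_*\cdot\Lambda_{\alpha+1})$.
\end{lemma}

\begin{proof}
We evaluate the terms of \eqref{poh}.

\emph{The terms containing $E$ and $A$.} We have $|E|+|AU|\le Cr^{\theta-2}\sigma$, and $\int_{\cA_\alpha}r^{\theta-2}\sigma^2\le C\lambda_\alpha^\theta$. The same bound holds with an extra factor $\lambda_\alpha/r$. So the annuli with $\alpha\ge2$ contribute $o(\tau)$ in total. In case (a), flatness makes the contribution of $\cA_1$ also $o(\tau)$.

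In the other cases we rescale $\cA_1$ and use dominated convergence. With $B_b=B(\cdot-b_1)$, the rescaled $E$ tends to $(w:\nabla^2B_b)\Lambda_1-B_bA_n\Lambda_1$. Since $wx=0$ and the Weyl tensor is trace free, $w:\nabla^2B_b$ is a spherical harmonic of degree two on each sphere about $b_1$. It is therefore orthogonal to $DB_b$ and $\nabla B_b$. Up to errors $o(\tau)$, this gives
\[
\int_{\cA_1}E\cdot DU=\lambda_1^2\langle\mathsf M\Lambda_1,\Lambda_1\rangle,\qquad
\lambda_1\int_{\cA_1}E\cdot\nabla U=0,\qquad
\int_{\cA_1}[U,AU]=\lambda_1^2[\Lambda_1,\mathsf M\Lambda_1].
\]

\emph{The fluxes $\cP$ and $\cJ$.} On every neck, including $S_{r_0}$, we have $r^{n-2}\sigma^2\le C\tau$ and $r^2\sigma^{q-1}=o(1)$. Near $S_{r_\alpha}$, for $\alpha\ge1$,
\[
U=(2\lambda_{\alpha+1})^\beta|x|^{2-n}\Lambda_{\alpha+1}+(2/\lambda_\alpha)^\beta(1+|b_\alpha|^2)^{-\beta}\Lambda_\alpha+o(\sigma)
\]
in scaled $C^1$. Near $S_{r_0}$, up to $o(\sigma)$, the function $U$ is $(2\lambda_1)^\beta|x|^{2-n}\Lambda_1$ plus a harmonic function with value $H$ at the origin. Hence \eqref{model} computes $\cP$ and $\cJ$ up to $o(\tau)$. This proves all the formulas except \eqref{Ta}.

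\emph{The flux $\cT$.} On the upper neck, $\lambda_\alpha|\cT(r_{\alpha-1})|\le C\tau\lambda_\alpha/r_{\alpha-1}=o(\tau)$. The lower neck needs more care. Let $U^-$ be the Newtonian potential of $(-\Delta U)1_{B_{r_\alpha}}$, and let $U^+=U-U^-$. The force that $U^-$ exerts on its own source vanishes by antisymmetry. The term with $F$ is $O(\tau r_\alpha\lambda_\alpha^{-2})$. Thus
\[
\cT(r_\alpha)=\int_{B_{r_\alpha}}\Delta U\cdot\nabla U^++o(\tau/\lambda_\alpha).
\]
The function $\lambda_\alpha^\beta U^+(\lambda_\alpha y)$ has bounded Laplacian in $B_{1/4}$. It is $o(1)$-close to $B(y-b_\alpha)\Lambda_\alpha$ on compact sets away from the origin, and hence in $C^1(B_{1/8})$. Also
\[
\int_{B_{r_\alpha}}|\Delta U|\le C\lambda_{\alpha+1}^\beta,\qquad
\int_{B_{r_\alpha}}\Delta U=-2\beta\omega(2\lambda_{\alpha+1})^\beta(\Lambda_{\alpha+1}+o(1)).
\]
Since $\nabla B(-b)=2\beta2^\beta(1+|b|^2)^{-\beta-1}b$, we obtain \eqref{Ta}.
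\end{proof}

\subsection{Analysis along a string}
The force that moves a bubble along the string is smaller than those in Lemma~\ref{tower}. To compute it we need a sharper estimate of $U$.

\begin{lemma}\label{core}
Let $0<i<N$, and let $\zeta$ be the difference between $U$ and the bubble at $x_i$, in the chart at $x_i$. Then $|\zeta|+r|\nabla\zeta|+r^2|\nabla^2\zeta|\le C\lambda^{2-\beta}$ on $B_{\ell/4}$.
\end{lemma}

\begin{proof}
Let $\tilde\zeta(y)=\lambda_1^\beta\zeta(\lambda_1y)$ on the ball $|y|\le\ell/(3\lambda_1)$. By \eqref{lam}, $\tilde\zeta=O(\lambda^2)$ on the boundary. Its projections onto the rescaled multipliers are $O(\lambda^2)$, because $W$ differs from the bubble by $O(\lambda^{2-\beta})$. For the rescaled metric $\tilde g$,
\[
-\Delta_{\tilde g}\tilde\zeta=P\tilde\zeta+\tilde Z+O(\lambda^2B),\qquad |P|\le C(1+|y|)^{-4},
\]
where $P$ is locally $o(1)$-close to $f'(B\Lambda_1)$.

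Suppose that $K=\sup|\tilde\zeta|+\sup|\tilde Z|$ satisfies $K/\lambda^2\to\infty$ along a sequence. The potential of $B$ is bounded, so Green's formula gives $|\tilde\zeta|/K\le o(1)+C(1+|y|)^{-2}$. Thus $(\tilde\zeta,\tilde Z)/K$ has a nonzero limit whose first entry tends to zero at infinity. Iterating Green's formula shows that this entry is $O(B)$. As in Proposition~\ref{inv}, the limit vanishes, a contradiction.

So $K\le C\lambda^2$, and Schauder estimates complete the proof.
\end{proof}

For $i<j$ put $\mu_{ij}=\mu_i+\dots+\mu_{j-1}$, and let $z_{ij}$ be the average of $z_i,\dots,z_{j-1}$ with weights $\mu_l$. The tension between two bubbles, and the total tension across the gap $l$, are
\[
\tau_{ij}=\frac{(e_ie_j)^{\beta/2}}{\mu_{ij}^{\,n-1}},\qquad \Theta_l=\sum_{i\le l<j}\tau_{ij}(\hat V+z_{ij}).
\]
We extend $\mu_{ij}$ and $\tau_{ij}$ symmetrically. For $0<i<N$ let $F_i=\int_{B_{\ell/4}}\cZ\cdot\nabla U$, computed in the chart at $x_i$ and transported to $T_pM$ along the polygon.

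\begin{lemma}\label{string}
Uniformly for $0\le l<N$,
\[
\frac{\ell}{I_n\lambda^2}\sum_{i=1}^lF_i=\Theta_l-\Theta_0+O(\eta^2)+o(1).
\]
\end{lemma}

\begin{proof}
\emph{One bubble.} Let $\mathsf B\Lambda_1$ be the bubble at $x_i$. It is radial in its chart, so by Lemma~\ref{core}
\[
E=-A_n(x)\mathsf B\Lambda_1+O(r^2\mathsf B+\lambda^{2-\beta}).
\]
The constant part of $A_n$ gives no contribution to $\int E\cdot\nabla(\mathsf B\Lambda_1)$, by parity. Since $a\equiv1$, the gradient of $\langle A_n(x)\Lambda_1,\Lambda_1\rangle$ at $x_i$ is $O(\delta)$. All other terms in $\int_{B_{\ell/4}}E\cdot\nabla U$ are $O(\lambda^3+\lambda^2\ell)$. By \eqref{poh},
\begin{equation}\label{bead}
\cT(\ell/4)=-F_i+O(\delta\lambda^2)+o(\lambda^2).
\end{equation}
There are $O(1/\ell)$ nodes, so these errors may be summed.

\emph{A test field.} Transport a unit vector of $T_pM$ along the polygon, and then radially from each node. Two of the resulting fields differ by $O(L^2)$ at points within distance $L$ of both nodes. Patch them with a partition of unity at scale $\ell+t$, using a nearest node on each piece. This gives a field $Y_0$ with $|\nabla Y_0|\le C(\ell+t)$. On the sphere $S_{\ell/4}$ about a node, $Y_0$ is constant in the chart up to $O(\ell^2)$.

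Let $\rho=\ell^{0.79}$. We obtain $Y$ by cutting off $Y_0$ laterally at $t\asymp\rho$, and longitudinally in two slabs of width $\ell/20$ through the middle of the gaps $0$ and $l$.

\emph{The stress identity.} In the metric $g$, consider
\[
\mathbf S=\nabla U\otimes\nabla U-\big(\tfrac12|\nabla U|^2-F(U)\big)g .
\]
Let $\Omega$ be the complement of the balls $B_{\ell/4}$ about the nodes. In $\Omega$ we have $\operatorname{div}\mathbf S=AU\cdot\nabla U$. On the support of $Y$ in $\Omega$ we also have $|\mathbf S|\le C\sigma^2(\ell+t)^{-2}$ and $\sigma\le C(1+\vartheta)$. Integrate $\operatorname{div}(\mathbf SY)$ over $\Omega$.

The boundary term at $x_i$ agrees with the flux in \eqref{bead} up to $O(\ell\lambda^2)$. This is because the change of chart and of conformal factor has relative size $O(\ell^2)$. The terms containing $A$ or $\nabla Y_0$ are bounded by
\[
C\int_{t\le C\rho}\frac{1+\vartheta^2}{\ell+t}\le C(\lambda^2+\rho^{n-2}).
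\]
The lateral cutoff contributes at most $C(\rho^{n-4}+\lambda^2\ell^{\,n-4}\rho^{2-n})$. All these errors are $o(\lambda^2/\ell)$, because $\lambda^2/\ell\asymp\ell^{\,n/(n-4)}$ and
\[
\frac n{(n-4)^2}<0.79<\frac{n-3}{n-2}\qquad(n\ge7).
\]

It remains to evaluate the two slabs. Rescale by $\ell$ around either one. Up to $o(\sigma)$ in $C^1$, the function $U$ becomes the Newtonian field of point charges $(2\lambda\sqrt{e_j})^\beta\Lambda^{(j)}$ placed at the nodes of the developed polygon. The term with $F$ is negligible. The passage to the limit is justified because $\vartheta^2(\ell+t)^{-2}$ is integrable over cross sections at scale $\ell$, while the constant part of $\sigma$ contributes $O(\rho^{n-3})$.

For point charges, the flux of the stress through a hyperplane is the total force between the charges on its two sides, and that force is given by \eqref{model}. By \eqref{lam}, for the gap $l$ it equals $I_n\lambda^2\ell^{-1}(\Theta_l+O(\eta^2)+o(1))$, and likewise for the gap $0$. Together with \eqref{bead} this proves the lemma.
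\end{proof}

\section{Balancing: Gluing method}\label{glue}

We now choose the parameters so that $\cZ$ vanishes, except on the last bubble of each tower of height $m$. We define a continuous self-map of the parameter set, denoted by $\sharp$, and apply Brouwer's theorem.

\subsection{The towers}
For $1\le\alpha<m$ put
\[
b_\alpha^\sharp=b_\alpha+\frac{1+|b_\alpha|^2}{2k_0s_\alpha c_\alpha}T_\alpha,\qquad
y_{\alpha+1}^\sharp=\mathrm{pr}\Big(y_{\alpha+1}-\frac{J_\alpha}{k_\alpha}\Big),
\]
where $\mathrm{pr}$ is the nearest point projection onto $\{|y|\le\delta\}$. For $2\le\alpha<m$ put
\[
s_\alpha^\sharp=s_\alpha+\frac{X_\alpha-X_1}{k_0c_\alpha}.
\]
By Lemma~\ref{tower}, $b_\alpha^\sharp=o(1)$, $y_{\alpha+1}^\sharp=y_\alpha+o(1)$ and $s_\alpha^\sharp=s_1(1+O(\delta))+o(1)$. These values lie in their ranges.

At an isolated node, \eqref{X1} and \eqref{J0} read
\[
X_1=-k_0s_1c_1-k'Q(\Lambda_1)+o(1),\qquad J_0=k''\,\Pi(\mathsf A-\mu_*)y_1+O(\delta^2)+o(1),
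\]
with positive constants $k'$ and $k''$. For $n=6$ this uses $I_6=8\omega/3$. Choose $s=-k'Q(\Lambda_*)/k_0>0$, and put
\[
s_1^\sharp=s_1+\frac{X_1}{k_0c_1},\qquad y_1^\sharp=y_1-\big(k''\,\Pi(\mathsf A-\mu_*)|_{\Lambda_*^\perp}\big)^{-1}J_0 .
\]
Then $s_1^\sharp=s+O(\delta)+o(1)$ and $y_1^\sharp=O(\delta^2)+o(1)$.

\subsection{The strings}
Write $X^{(i)},J^{(i)},y^{(i)}$ for $X_1,J_0,y_1$ at the node $x_i$. Put $\pi_{ij}=\frac12\tau_{ij}\mu_{ij}$ and
\[
G_l=\Theta_0-\hat V+\frac\ell{I_n\lambda^2}\sum_{i=1}^lF_i,\qquad g_l=G_l\cdot\hat V .
\]
Lemmas~\ref{tower} and~\ref{string}, with \eqref{lam}, give
\begin{align*}
G_l&=\Theta_l-\hat V+O(\eta^2)+o(1),\\
X^{(i)}/I_n&=\textstyle\sum_j\pi_{ij}-e_i+O(s_0+\eta^2)+o(1),\\
J^{(i)}/I_n&=\textstyle\mathsf K_iy^{(i)}-\beta^{-1}\sum_j\pi_{ij}y^{(j)}+O(\delta^2)+o(1).
\end{align*}
Here $\mathsf K_i=e_i(A_n(x_i)-1)+\beta^{-1}\sum_j\pi_{ij}$ acts on $\Lambda_*(x_i)^\perp$. Define
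\begin{gather*}
\mu_l^\sharp=\Big(\frac{(e_le_{l+1})^{\beta/2}}{\tau_{l,l+1}-g_l}\Big)^{\frac1{n-1}},\qquad
e_i^\sharp=e_i+\frac{X^{(i)}}{I_n}-\frac{g_{i-1}\mu_{i-1}+g_i\mu_i}2,\\
z_l^\sharp=z_l-\frac{G_l-g_l(\hat V+z_l)}{\tau_{l,l+1}-g_l},\qquad
y^{(i)\sharp}=y^{(i)}-\mathsf K_i^{-1}\frac{J^{(i)}}{I_n},\qquad
V^\sharp=V+V_*-\exp_p^{-1}x_N .
\end{gather*}
Terms with a gap index outside $0,\dots,N-1$ are omitted. The local inverse of $\exp_p$ near $V_*$ exists because the endpoints are not conjugate.

\begin{lemma}\label{self}
These values lie in their ranges. Moreover $|y^{(i)\sharp}|\le(1-c)\delta$ for a constant $c>0$.
\end{lemma}

\begin{proof}
By \eqref{end}, $V^\sharp=V_*+O(\eta)$. The bound on $y^{(i)\sharp}$ holds because $A_n-1$ is uniformly positive on $\Lambda_*^\perp$.

For the other variables we prove strict inequalities for the leading terms. These survive the errors when $s_0$, $\eta$ and $\lambda$ are small. Let $k=j-i\ge2$, and recall that $n\ge7$. If neither index is $0$ or $N$, then
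\[
\tau_{ij}\le1.23^{-1/2}\Big(\frac{\sqrt{1.23}}{0.85k}\Big)^{n-1}\le4.45\,k^{-6}.
\]
Otherwise $\mu_{ij}\ge0.765k$ and $(e_ie_j)^{\beta/2}\le(0.62\cdot1.23)^{5/4}$, which gives the same bound.

Let $L_l$ be the sum of the $\tau_{ij}$ with $i\le l<j$ and $j-i\ge2$. Then
\[
L_l\le4.45\sum_{k\ge2}k^{-5}<0.165,\qquad 4.45\sum_{k\ge2}(k-1)k^{-6}<0.088 .
\]
To leading order $\tau_{l,l+1}-g_l=1-L_l$. Hence
\[
|z_l^\sharp|\le\frac{0.165}{0.835}\,\eta+O(\eta^2)+o(1)<\eta .
\]

For the gaps, to leading order,
\[
\min\{1,(e_le_{l+1})^{1/4}\}\le\mu_l^\sharp\le\sqrt{1.23}\,\big(0.835\sqrt{1.23}\big)^{-1/6}<1.124 .
\]
The lower bounds in \eqref{box} follow from $(0.33\cdot0.69)^{1/4}>0.69$ and $(0.69\cdot0.77)^{1/4}>0.853$.

For the weights, the leading term of $e_i^\sharp$ is
\[
\frac{\mu_{i-1}+\mu_i}2\Big(1-\sum_{h<i<j}\tau_{hj}\Big)+\frac12\sum_{j\ge i+2}\tau_{ij}(\mu_{ij}-\mu_i)+\frac12\sum_{h\le i-2}\tau_{hi}(\mu_{hi}-\mu_{i-1}).
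\]
For $0<i<N$ it lies between $0.912(\mu_{i-1}+\mu_i)/2$ and $1.088\cdot1.125<1.23$. The lower bound exceeds $0.697$ for $i=1,N-1$, and $0.775$ for the other interior nodes. For $i=0,N$ the leading term lies in $[0.34,0.612]$.
\end{proof}

\subsection{Proof of Theorems~\ref{A} and~\ref{C}}
Take a fixed point of $\sharp$. In each string, $x_N$ is the prescribed endpoint and all $G_l$, $X^{(i)}$ and $J^{(i)}$ vanish. So $F_i=0$, and by \eqref{kill} the multipliers vanish at the interior nodes.

In each tower of height $m$ we have $X_\alpha=T_\alpha=0$ for $\alpha<m$, as well as $J_0=0$ and $|y_1|\le(1-c)\delta$. Also $y_{\alpha+1}=y_\alpha+o(1)$, and $J_\alpha=0$ whenever $|y_{\alpha+1}|<\delta$. We must show that the direction does not drift along the tower.

\begin{lemma}\label{drift}
If $J_0=\dots=J_{\alpha-1}=0$, then $y_\alpha=y_1+o(1)$, uniformly in $\alpha$.
\end{lemma}

\begin{proof}
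Let $\alpha\ge2$. By \eqref{kill}, $\cZ=0$ in $\Omega=B_{2\lambda_1}\setminus B_{2\lambda_\alpha}$. Put $u=\Lambda_*\cdot U\asymp\sigma$ and $y=\Pi U/u$. Then
\[
\operatorname{div}_g(u^2\nabla y)=[U,AU]=:h\quad\text{in }\Omega .
\]
Since $J_{\alpha-1}=0$, the flux of $u^2\nabla y$ through the inner sphere is $\int_{B_{2\lambda_\alpha}}h$.

Let $\varphi$ solve $\operatorname{div}_g(u^2\nabla\varphi)=0$ in $\Omega$, with $\varphi=0$ on the outer sphere and $\varphi=1$ on and inside the inner one. Put $\mathsf c=\int u^2|\nabla\varphi|^2$. By Green's formula, a weighted mean of $y$ on the inner sphere and a weighted mean on the outer sphere differ by $\mathsf c^{-1}|\int\varphi h|$. These means are $y_\alpha+o(1)$ and $y_1+o(1)$.

Let $\mathcal R(r)=\int_r^{2\lambda_1}t^{1-n}(\min_{S_t}\sigma)^{-2}dt$ and $\varphi_r=\min_{S_r}\varphi$. The energy of $\min(\varphi,\varphi_r)$ equals $\mathsf c\,\varphi_r$. By the Cauchy--Schwarz inequality along rays, it is at least $c\varphi_r^2/\mathcal R(r)$. So $\varphi_r\le C\mathsf c\,\mathcal R(r)$. Harnack's inequality and the maximum principle then give
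\[
\varphi\le C\mathsf c\,\mathcal R(\min\{|x|,\lambda_1\}).
\]

Now $|h|\le Cr^{\theta-2}\sigma^2$. The product $\sigma^2\mathcal R$ is at most $Cr^{2-n}$ for $r\ge r_1$, and at most $C\tau^{-1}r^{2-n}\log(\lambda_1/r)$ for $r\le r_1$. Therefore
\[
\mathsf c^{-1}\int\varphi|h|\le C\lambda^\theta+C(r_1/\lambda)^\theta\log(\lambda/r_1)=o(1).\qedhere
\]
\end{proof}

By induction on $\alpha$, all $y_\alpha$ lie in the open ball and all $J_\alpha$ vanish. By \eqref{kill}, $U$ solves \eqref{S} outside the balls $B_{2\lambda_m}$ about the points of $S$.

Fix $\lambda$, or $N$, and let $m\to\infty$. Along a subsequence the parameters converge, and $U$ converges to a solution on $M\setminus S$. The bound $|U-W|\le o(1)\sigma$ persists in the limit. Near each point of $S$ it gives
\[
c\sqrt\tau\le r^\beta|U|\le C,\qquad U/|U|=\Lambda_*+O(\delta).
\]

If $U_0$ is positive, every component of $W$ is at least $c\sigma$, so $U$ is positive. If $U_0=0$, then $U$ is positive on $\{\sigma\ge2\}$. On $\{\sigma<2\}$, the function $|U|^{q-1}$ has norm $o(1)$ in $L^{n/2}$. Test the system with the vector of negative parts of the components. Since $A_{ij}\le0$ for $i\neq j$ and the operator is coercive, this vector vanishes. The strong maximum principle then shows that $U$ is positive.

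Lemma~\ref{asy} gives the Fowler-type asymptotics. Finally we let $\eta_0$ and $\eta$ tend to zero slowly as $\lambda\to0$. Then the polygons converge to the arcs and the limiting directions converge to $\Lambda_*$. The remaining assertions follow from the form of $W$. \qed

\section{High dimensions: the obstruction}\label{high}

We prove Theorem~\ref{B}. Since $n\ge6$, we have $q\le2$. Work in the chart at $p$, on a small ball $B_\rho$. Constants are independent of $\rho$, and $o(1)$ refers to $k\to\infty$ with $\rho$ fixed.

By the implicit function theorem there are smooth solutions $\tilde U_k\to U_0$ in $C^2(\overline{B_\rho})$ with the same boundary values as $U_k$. Drop the index $k$ and put
\[
\mathcal V=U-\tilde U,\qquad \mathfrak m=\int_{B_\rho}|\mathcal V|^2 .
\]
We show that $\mathfrak m=0$ for large $k$.

The equation for $\mathcal V$ holds across $p$ in the sense of distributions, and $|\Delta_g\mathcal V|\le C(|\mathcal V|^q+|\mathcal V|)$. Since $|\mathcal V|^q\le|\mathcal V|+|\mathcal V|^2$, Green's formula and H\"older's inequality give
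\begin{equation}\label{small}
\int|\mathcal V|\le C\rho^2\mathfrak m,\qquad \int|\mathcal V|^q\le C\rho^{2(2-q)}\mathfrak m .
\end{equation}
Let $v(t)$ be the maximum of $r^\beta(|\mathcal V|+r|\nabla\mathcal V|+r^2|\nabla^2\mathcal V|)$ on the sphere $r=e^{-t}$. Local elliptic estimates show that $v$ is bounded and that $\int v^2e^{-2t}dt\le C\mathfrak m$.

\smallskip\noindent\emph{The Pohozaev inequality.}
Write $-\Delta\mathcal V=f(\mathcal V)+\mathcal N+E$, where
\[
\mathcal N=f(\tilde U+\mathcal V)-f(\tilde U)-f(\mathcal V),\qquad E=(\Delta_g-\Delta)\mathcal V-A\mathcal V .
\]
The function $(\mathcal N+E)\cdot D\mathcal V$ is dominated by a fixed integrable function. So the flux $\cP$ of $\mathcal V$ has a limit as $r\to0$, and $\cP(r)=o(1)$ uniformly in $r$.

For fixed $k$, the limit at $r=0$ is the flux of a blow-up of $U$. It is nonpositive by Theorem~\ref{class}. On the other hand $\cP(\rho)\ge0$, because $\mathcal V=0$ on $S_\rho$. By \eqref{poh},
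\begin{equation}\label{ineq}
\int_{B_\rho}(\mathcal N+E)\cdot D\mathcal V\le0 .
\end{equation}

\smallskip\noindent\emph{The potential and the background.}
Integration by parts gives
\[
-\int A\mathcal V\cdot D\mathcal V=\int\langle A_n(p)\mathcal V,\mathcal V\rangle+O(\rho)\mathfrak m .
\]
Next, $\mathcal N=\partial_{\mathcal V}\Psi$ for $\Psi=F(\tilde U+\mathcal V)-F(\tilde U)-f(\tilde U)\cdot\mathcal V-F(\mathcal V)$. We have
\[
\Psi=f(\mathcal V)\cdot\tilde U+O(|\mathcal V|),\qquad \mathcal N\cdot\mathcal V=qf(\mathcal V)\cdot\tilde U+O(|\mathcal V|),\qquad \partial_{\tilde U}\Psi=O(|\mathcal V|^q).
\]
Since $\beta q-n=-\beta$, another integration by parts and \eqref{small} give
\[
\int\mathcal N\cdot D\mathcal V=-\beta\int f(\mathcal V)\cdot U_0(p)+(O(\rho)+o(1))\mathfrak m .
\]
For $n\ge7$ the last integral is $O(\rho^{2(2-q)})\mathfrak m$. For $n=6$ we have $\beta f(\mathcal V)=12|\mathcal V|\mathcal V$.

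The entries of $\mathcal V$ are bounded below, so the hypothesis gives $|\mathcal V|^2Q_p(\mathcal V/|\mathcal V|)\ge c|\mathcal V|^2-C|\mathcal V|$. For small $\rho$ and large $k$, the terms considered so far therefore add up to at least $c\mathfrak m/2$.

\smallskip\noindent\emph{The metric.}
Up to $O(\rho)\mathfrak m$, the remaining term in \eqref{ineq} is $\int(w:\nabla^2\mathcal V)\cdot D\mathcal V$. Integrate by parts, using that $w$ is quadratic, divergence free and satisfies $wx=0$. This yields
\[
\int(w:\nabla^2\mathcal V)\cdot D\mathcal V=\int w^{ij}\partial_i\mathcal V\cdot\partial_j\mathcal V=-\frac{n-2}{2n-2}\int w:\mathbf K,
\]
where $\mathbf K$ is the trace-free part of $\mathcal V\cdot\nabla^2\mathcal V-\frac n{n-2}\nabla\mathcal V\otimes\nabla\mathcal V$.

The tensor $\mathbf K$ vanishes identically on bubbles. As $k\to\infty$, every limit of rescalings of $\mathcal V$ is a nonnegative solution of the flat system with zero flux. By Theorem~\ref{class} it is zero or a bubble. Hence $r^n|\mathbf K|=o(1)$ uniformly. Since also $r^n|\mathbf K|\le Cv^2$, we get $r^n|\mathbf K|\le o(1)v^\gamma$ for any fixed $\gamma\in(2/q,2)$.

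Green's formula on the cylinder gives
\[
v(t)\le C\int e^{-\beta|t-t'|}\big(v(t')^q+\rho^2v(t')\big)\,dt' .
\]
Because $2/\gamma<\beta$, Young's inequality applies in $L^\gamma(e^{-2t}dt)$. For small $\rho$ it gives
\[
\int v^\gamma e^{-2t}dt\le C\int v^{q\gamma}e^{-2t}dt\le C\mathfrak m .
\]
Therefore $|\int w:\mathbf K|\le C\int r^2|\mathbf K|=o(1)\mathfrak m$.

Now fix $\rho$ small and take $k$ large. Then \eqref{ineq} gives $c\mathfrak m/4\le0$. So $U_k=\tilde U_k$, which is smooth at $p$. \qed

\end{document}
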